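# Which sets of partitions are choosability spectra?

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhu proved that every $\lambda$-choosable graph is $\mu$-choosable if and only if $\lambda\le\mu$ in a natural order on integer partitions. His separating graph depends on $\lambda$. We show that for every $\mu$ there is a single graph that is not $\mu$-choosable but is $\lambda$-choosable for every $\lambda\not\le\mu$. It can have the least possible treewidth, or arbitrarily large girth and maximum degree bounded independently of the girth.

Consequently, the sets $\{\lambda: G\text{ is }\lambda\text{-choosable}\}$ are exactly the up-sets with finite complement. This answers a question of Zhu and two questions of Gu and Zhu. The theorem extends to lists that are bases of a matroid. We also determine, for the partitions of any fixed integer, all possible joint behaviours of $\lambda$-choosability and its DP analogue.

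## 1. Introduction

### Definitions

Graphs are finite, simple and nonempty. A *partition* is a nonempty finite multiset $\lambda=\{k_1,\dots,k_q\}$ of positive integers, and $|\lambda|=\sum_i k_i$.

A list assignment $L$ is a *$\lambda$-assignment* if its colours can be split into disjoint sets $C_1,\dots,C_q$ with $|L(v)\cap C_i|=k_i$ for all $v$ and $i$. A graph is *$\lambda$-choosable* if it has a proper $L$-colouring for every $\lambda$-assignment $L$. This notion, due to Zhu [11], interpolates between $k$-choosability ($\lambda=\{k\}$) and $k$-colourability ($\lambda=\{1,\dots,1\}$).

Throughout, $\lambda=\{k_1,\dots,k_q\}$ and $\mu=\{m_1,\dots,m_p\}$. In Zhu's order, $\lambda\le\mu$ if and only if there are disjoint sets $J_1,\dots,J_q\subseteq[p]$ with
$$\sum_{j\in J_i}m_j\ge k_i\qquad(i\in[q]).\tag{1}$$
When $|\lambda|=|\mu|$, this says that $\mu$ refines $\lambda$. An *up-set* is a set of partitions closed upwards under $\le$.

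We use two stronger properties than $\lambda$-choosability.

* A *$\lambda$-cover* of $G$ gives each vertex $v$ disjoint sets $T_1(v),\dots,T_q(v)$ with $|T_i(v)|=k_i$. For each edge $uv$ and each $i$, it specifies a matching, not necessarily perfect, between $T_i(u)$ and $T_i(v)$. A *colouring* of the cover picks an element of $\bigcup_iT_i(v)$ at each $v$ so that the elements picked at the ends of an edge are never matched. The graph is *DP-$\lambda$-colourable* if every $\lambda$-cover has a colouring. Since the matchings can be extended to perfect ones, this is the $S_\lambda$-$|\lambda|$-colourability of [11, §5].
* The graph $G$ is *$\lambda$-degenerate* if $V(G)$ has a linear order and a partition into possibly empty sets $V_1,\dots,V_q$ such that every $v\in V_i$ has fewer than $k_i$ earlier neighbours in $V_i$. In particular, $\{k\}$-degenerate means $(k-1)$-degenerate in the usual sense.

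Let $\mathrm{Deg}(G)$, $\mathrm{DP}(G)$ and $\mathrm{Ch}(G)$ be the sets of $\lambda$ for which $G$ is $\lambda$-degenerate, DP-$\lambda$-colourable and $\lambda$-choosable, respectively. We call $\mathrm{Ch}(G)$ the *spectrum* of $G$. Then
$$\mathrm{Deg}(G)\subseteq \mathrm{DP}(G)\subseteq \mathrm{Ch}(G).\tag{2}$$
For the first inclusion, colour each $V_i$ greedily from the sets $T_i(v)$. For the second, take $T_i(v)=L(v)\cap C_i$ and match equal colours.

### Previous results

**Theorem A (Zhu [11]).** *Every $\lambda$-choosable graph is $\mu$-choosable if and only if $\lambda\le\mu$. The same holds for DP-colourability.*

In particular, $\mathrm{Ch}(G)$ and $\mathrm{DP}(G)$ are up-sets. The strongest extension of Theorem A that I know of is the following.

**Theorem B (Gu and Zhu [6, Theorem 6]).** *If $\lambda\not\le\mu_i$ for $i=1,\dots,n$, then there are graphs of arbitrarily large girth that are $\lambda$-choosable and not $\mu_i$-choosable for any $i$.*

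Both theorems allow only one positive requirement, because their graphs are built around the parts of $\lambda$. Negative requirements can be combined by taking disjoint unions, but positive ones cannot.

Zhu [11, §6] asked whether, for families $A$ and $B$ of pairwise incomparable partitions, some graph is $\lambda$-choosable for all $\lambda\in A$ and for no $\lambda\in B$. He left this open even for $|A|=2$ and $|B|=1$. Gu and Zhu [6, Question 1] asked whether, if $\lambda_i\not\le\mu$ for $i=1,\dots,n$, some graph is $\lambda_i$-choosable for all $i$ but not $\mu$-choosable. They also asked whether it can have large girth. Other work on $\lambda$-choosability concerns Ohba-type bounds [10], minors [5] and codegree thresholds [4].

### New results

**Theorem 1.** *Let $\mu$ be a partition of $m$. There is a graph $G_\mu$ with*
$$\mathrm{Deg}(G_\mu)=\mathrm{DP}(G_\mu)=\mathrm{Ch}(G_\mu)=\{\lambda:\lambda\not\le\mu\}.$$
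*It can be chosen to satisfy either one of the following.*

* *(a) It has treewidth $m$ and tree-depth $m+1$.*
* *(b) It has girth at least any prescribed $g$, and its maximum degree is at most a constant depending only on $\mu$.*

The values in (a) are optimal. A graph that is not $\mu$-choosable has degeneracy at least $m$, and every graph satisfies
$$\text{degeneracy}\le\text{treewidth}\le\text{tree-depth}-1.\tag{3}$$

**Corollary 2.** *A set $U$ of partitions is the spectrum of a graph if and only if it is an up-set with finite complement. For each such $U$ there are graphs of bounded maximum degree and arbitrarily large girth with $\mathrm{Deg}(G)=\mathrm{DP}(G)=\mathrm{Ch}(G)=U$. The spectra of graphs of treewidth less than $k$ are exactly the up-sets containing $\{k\}$.*

**Corollary 3.** *Let $A$ be any family of partitions and $B$ a finite family. Some graph is $\lambda$-choosable for every $\lambda\in A$ and $\mu$-choosable for no $\mu\in B$ if and only if $\lambda\not\le\mu$ for all $\lambda\in A$ and $\mu\in B$. In that case there are such graphs of bounded maximum degree and arbitrarily large girth.*

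Theorem B follows from the case $|A|=1$. Corollary 3 answers all three questions above affirmatively. (The families in Zhu's question are automatically finite, by Higman's lemma.)

Theorem 1 is a special case of a result about matroids. Say that a matroid $M$ on a finite set $C$ of colours *supports* $\lambda$ if there are disjoint sets $S_1,\dots,S_q\subseteq C$ with $|B\cap S_i|\ge k_i$ for every basis $B$ and every $i$. In that case, any assignment of bases as lists can be shrunk to a $\lambda$-assignment.

**Theorem 4.** *Let $M$ be a matroid of rank $m\ge1$. There are a graph $G$ and a list assignment $L$, all of whose lists are bases of $M$, such that $G$ is not $L$-colourable but is $\lambda$-degenerate for every $\lambda$ that $M$ does not support. The graph can be chosen to satisfy either one of the following.*

* *(a) It has treewidth $m$ and tree-depth $m+1$.*
* *(b) It has girth at least any prescribed $g$, and its maximum degree is at most a constant depending only on $M$.*

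Finally, the two hierarchies in Theorem A can be prescribed separately.

**Theorem 5.** *Let $W\subseteq U$ be up-sets with finite complements. Suppose that every member of $U\setminus W$ has a part larger than $1$, and that any two comparable members of $U\setminus W$ have the same sum. Then there are graphs of arbitrarily large girth with $\mathrm{Ch}(G)=U$ and $\mathrm{DP}(G)=W$.*

**Corollary 6.** *Let $\mathcal P_k$ be the set of partitions of $k$, and let $W_0\subseteq U_0\subseteq\mathcal P_k$. There is a graph with $\mathrm{Ch}(G)\cap\mathcal P_k=U_0$ and $\mathrm{DP}(G)\cap\mathcal P_k=W_0$ if and only if $U_0$ and $W_0$ are closed under refinement and are either both empty or both nonempty. The girth can be arbitrarily large.*

### Ideas taken from elsewhere

Following a colouring down a tree until it reaches a contradiction is a device used by Alon, Kostochka, Reiniger, West and Zhu [1]. Colour groups of size $2m_j-1$, and the counting in Lemma 8, come from Zhu's proof of Theorem A. Equation (4) below is the classical optimality property of the matroid greedy algorithm.

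Lemma 7 uses Erdős's deletion method [2]. It is a variant of the sparse incomparability lemma of Nešetřil and Rödl [9], arranged to preserve degeneracy. Graphs of large girth that are $m$-degenerate and not $m$-colourable are due to Kostochka and Nešetřil [7].

## 2. The construction: proof of Theorem 4(a)

Let $M$ have ground set $C$ and rank function $\operatorname{rk}$. For $S\subseteq C$, put
$$\rho(S)=\min\{|B\cap S|: B\text{ is a basis of }M\}.$$
Thus $M$ supports $\lambda$ exactly when there are disjoint sets $S_1,\dots,S_q$ with $\rho(S_i)\ge k_i$ for all $i$.

**Vertices.** The vertices of $G$ are the words $w=c_1c_2\cdots c_s$ of distinct elements of $C$, including the empty word. Write $w[a]=c_1\cdots c_a$ for the prefix of length $a$. Order the vertices by length, breaking ties arbitrarily.

**Lists.** Given $w=c_1\cdots c_s$, order $C$ by putting first the colours not in $w$, in any order, and then $c_1,\dots,c_s$. Let $L(w)$ be the greedy basis for this order. It consists of the elements that are not spanned by their predecessors.

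For every initial segment $P$ of this order, $|L(w)\cap P|=\operatorname{rk}(P)$, which is at least $|B\cap P|$ for every basis $B$. Taking complements gives
$$|L(w)\cap S|=\rho(S)\quad\text{whenever }S=\{c_{b+1},\dots,c_s\},\ 0\le b\le s.\tag{4}$$
So one list is optimal for all suffixes of $w$ at once. This is what makes the graph independent of $\lambda$.

**Edges.** For each $a\in[s]$, join $w$ to $w[a-1]$ if $c_a\in L(w)$. There are no other edges.

**Claim 1.** *$G$ is not $L$-colourable.*

*Proof.* Suppose that $\varphi$ is a proper $L$-colouring. Call $w=c_1\cdots c_s$ *consistent* if $\varphi(w[a-1])=c_a$ for all $a\in[s]$. The empty word is consistent. Let $w$ be a longest consistent word, and let $c=\varphi(w)\in L(w)$.

If $c$ does not occur in $w$, then $wc$ is a longer consistent word. Hence $c=c_a$ for some $a$. But then $w$ is adjacent to $w[a-1]$, and both have colour $c_a$, a contradiction. ∎

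**Claim 2.** *If $M$ does not support $\lambda$, then $G$ is $\lambda$-degenerate in the chosen vertex order.*

*Proof.* For a word $w=c_1\cdots c_s$, define cut positions as follows. Put $b_0=0$. If $i\le q$ and $b_{i-1}$ is defined, let $b_i$ be the least $b$ with $b_{i-1}<b\le s$ and
$$\rho(\{c_{b_{i-1}+1},\dots,c_b\})\ge k_i,$$
provided such a $b$ exists.

If $b_q$ were defined, the $q$ segments would show that $M$ supports $\lambda$. So there is a least $i\in[q]$ for which $b_i$ is undefined. Put $w$ in $V_i$. The set $S=\{c_{b_{i-1}+1},\dots,c_s\}$, which may be empty, satisfies $\rho(S)<k_i$.

Every earlier neighbour of $w$ has the form $w[a-1]$ with $c_a\in L(w)$. The cut positions of $w[a-1]$ are those cut positions of $w$ that are at most $a-1$. So if $w[a-1]\in V_i$, then $a-1\ge b_{i-1}$, and hence $c_a\in S$. By (4), the number of earlier neighbours of $w$ in $V_i$ is at most
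$$|L(w)\cap S|=\rho(S)<k_i.\qquad∎$$

Recall that a graph has tree-depth at most $h$ if there is a rooted forest on its vertex set in which every vertex has fewer than $h$ proper ancestors, and every edge of the graph joins a vertex to one of its ancestors.

**Claim 3.** *$G$ has treewidth $m$ and tree-depth $m+1$.*

*Proof.* For $w=c_1\cdots c_s$, let
$$A(w)=\{w[a-1]: a\in[s],\ c_a\text{ is not spanned by }c_1,\dots,c_{a-1}\}.$$
Then $|A(w)|=\operatorname{rk}(\{c_1,\dots,c_s\})\le m$. Every earlier neighbour of $w$ lies in $A(w)$, because $c_1,\dots,c_{a-1}$ precede $c_a$ in the order defining $L(w)$.

If $A(w)$ is empty, make $w$ a root. Otherwise, let the parent of $w$ be the longest word $u\in A(w)$. Then $A(u)=A(w)\setminus\{u\}$, so by induction $A(w)$ is the set of proper ancestors of $w$. Hence the tree-depth is at most $m+1$.

By Claim 1, $G$ is not $m$-choosable, so its degeneracy is at least $m$. Now apply (3). ∎

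This proves Theorem 4(a).

## 3. Large girth and bounded degree

An *ordered graph* is a graph with a linear order on its vertices and a partition of that order into consecutive intervals $B_1,\dots,B_r$, called *cells*.

A *lift* $G'$ of an ordered graph $G$ is formed as follows. Take disjoint copies of the graphs $G[B_i]$, and let $\pi:V(G')\to V(G)$ send each vertex to its original. Then add *cross edges* subject to two conditions:

* for every cross edge $xy$, the pair $\pi(x)\pi(y)$ is an edge of $G$ between different cells;
* if $u$ lies in an earlier cell than $\pi(x)$, then $x$ has at most one neighbour in $\pi^{-1}(u)$.

The copies are the cells of $G'$. We order $G'$ by listing the copies of $B_1$, then those of $B_2$, and so on, each in its inherited order.

The map $\pi$ sends the earlier neighbours of $x$ injectively to earlier neighbours of $\pi(x)$. Pulling back the sets $V_i$ therefore gives the following.

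**Observation.** *If $G$ is $\lambda$-degenerate in its order, then so is every lift of $G$.*

**Lemma 7.** *For every ordered graph $G$ and positive integer $s$, there is a constant $\Delta$ such that, for every $g$, some lift $G'$ of maximum degree at most $\Delta$ has the following properties.*

1. *Every cycle of length less than $g$ lies within one cell.*
2. *For every map $\varphi':V(G')\to[s]$ there is a map $\varphi:V(G)\to[s]$ such that:*
   * *every cell of $G$ has a copy on which $\varphi'=\varphi\circ\pi$;*
   * *every edge of $G$ is the image of an edge of $G'$ on whose two ends $\varphi'=\varphi\circ\pi$.*

*Proof.* Let $N=|V(G)|$ and $b=|E(G)|+1$. Define
$$\delta_0=1,\qquad \delta_i=\frac{\delta_{i-1}^{\,b}}{4s^N},\qquad \delta=\delta_r,\qquad K=\left\lceil \frac{32}{\delta}\right\rceil,\qquad \Delta=\left\lceil\frac{4bK^r}{\delta}\right\rceil .$$
None of these depends on $g$. Let $n$ be large, and take $n_i=K^in$ copies of $G[B_i]$ for each $i$. For each vertex $x$, and each neighbour $u$ of $\pi(x)$ in an earlier cell, let $x$ choose a uniformly random copy of $u$ and be joined to it. All choices are independent.

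*Step 1: an extension property.* We show that the following holds with probability tending to $1$ as $n\to\infty$.

> (∗) Let $i\in[r]$. For each $h<i$, let $\mathcal X_h$ be a family of at least $\delta_{i-1}n_h$ copies of $B_h$. Then at least $\delta_{i-1}^{\,b}n_i/2$ copies of $B_i$ make all their choices inside members of $\mathcal X_1\cup\dots\cup\mathcal X_{i-1}$.

Fix $i$ and the families. A copy of $B_i$ makes at most $b$ choices. It therefore succeeds with probability at least $\delta_{i-1}^{\,b}\ge\delta$, independently of the other copies. The Chernoff bound $\Pr(Z<\mathbb EZ/2)\le e^{-\mathbb EZ/8}$ shows that the conclusion fails with probability at most $e^{-\delta n_i/8}$.

The number of choices of the families is at most
$$2^{n_1+\dots+n_{i-1}}\le e^{2n_i/K}\le e^{\delta n_i/16}.$$
So (∗) fails with probability at most $re^{-\delta n/16}$.

*Step 2: deletion.* A potential cycle with $c\ge1$ cross edges meets at most $c$ cells. Hence there are $O(n^c)$ such potential cycles of length less than $g$, where the implied constant does not depend on $n$.

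Each is present with probability at most $n^{-c}$. Indeed, either its cross edges prescribe the outcomes of $c$ different choices, or two of them are incompatible. So the expected number of cycles of length less than $g$ that use a cross edge is $O(1)$. By Markov's inequality, for large $n$ we can fix an outcome that satisfies (∗) and has at most $\delta n/2$ such cycles.

The graph has at most $bn_r$ edges. Hence at most $2bn_r/\Delta\le\delta n/2$ vertices have degree greater than $\Delta$. Delete every cell containing such a vertex, and delete one cell from each of the short cycles just counted. At most $\delta n$ cells are deleted. What remains is a lift $G'$ of maximum degree at most $\Delta$ with property 1.

*Step 3: property 2.* Let $\varphi'$ be given. For $i=1,\dots,r$ in turn, we find a family $\mathcal X_i$ of at least $\delta_in_i$ surviving copies of $B_i$ such that:

* all its members are coloured identically by $\varphi'$;
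* all its members make all their choices inside members of $\mathcal X_1\cup\dots\cup\mathcal X_{i-1}$.

Suppose $\mathcal X_1,\dots,\mathcal X_{i-1}$ have been found. Since $\delta_h\ge\delta_{i-1}$ for $h<i$, property (∗) gives at least $\delta_{i-1}^{\,b}n_i/2$ copies satisfying the second condition. At most $\delta n\le\delta_{i-1}^{\,b}n_i/4$ of them were deleted. A copy can be coloured in at most $s^N$ ways, so at least $\delta_in_i$ of the survivors are coloured identically. These form $\mathcal X_i$.

Define $\varphi$ on $B_i$ to be the common colouring of the members of $\mathcal X_i$. Any member of $\mathcal X_i$ witnesses property 2 for the cell $B_i$ and the edges inside it. The cross edges chosen by that member witness property 2 for the edges from $B_i$ to earlier cells. ∎

**Proof of Theorem 4(b).** Take $G$ and $L$ from Section 2, with every vertex forming its own cell. Apply Lemma 7 with $s=|C|$, and give the lift $G'$ the lists $L\circ\pi$.

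Then $G'$ has girth at least $g$, and its maximum degree is bounded in terms of $M$. By Claim 2 and the Observation, it is $\lambda$-degenerate for every $\lambda$ that $M$ does not support. By property 2, a proper $(L\circ\pi)$-colouring of $G'$ would give a proper $L$-colouring of $G$, contrary to Claim 1. ∎

## 4. Spectra

Given $\mu=\{m_1,\dots,m_p\}$, take disjoint sets $C_1,\dots,C_p$ with $|C_j|=2m_j-1$. Let $M_\mu$ be the partition matroid whose bases contain exactly $m_j$ elements of each $C_j$. Its rank is $|\mu|$.

**Lemma 8.** *$M_\mu$ supports $\lambda$ if and only if $\lambda\le\mu$.*

*Proof.* If $J_1,\dots,J_q$ satisfy (1), take $S_i=\bigcup_{j\in J_i}C_j$.

Conversely, suppose $S_1,\dots,S_q$ show that $M_\mu$ supports $\lambda$. Put $J_i=\{j:|S_i\cap C_j|\ge m_j\}$. These sets are disjoint because $|C_j|<2m_j$. For $j\notin J_i$ we have $|C_j\setminus S_i|\ge m_j$. So for each $i$, some basis $B$ avoids $S_i\cap C_j$ for all $j\notin J_i$. Therefore $k_i\le|B\cap S_i|\le\sum_{j\in J_i}m_j$. ∎

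**Proof of Theorem 1.** Apply Theorem 4 to $M_\mu$. The lists form a $\mu$-assignment, so the graph is not $\mu$-choosable. Hence it is not $\lambda$-choosable for any $\lambda\le\mu$. By Lemma 8, it is $\lambda$-degenerate for every $\lambda\not\le\mu$. Now use (2). ∎

**Proof of Corollary 2.** An up-set containing $\{k\}$ contains every partition with sum at least $k$, so its complement is finite. The spectrum of $G$ is an up-set containing $\{|V(G)|\}$. By (3), it contains $\{k\}$ if $G$ has treewidth less than $k$. This proves necessity in both characterisations.

Conversely, let $U$ be an up-set with finite complement. Let $G$ be the disjoint union of the graphs $G_\mu$ for $\mu\notin U$, or a single vertex if there is no such $\mu$. If $\lambda\in U$, then $\lambda\not\le\mu$ for all $\mu\notin U$, so $G$ is $\lambda$-degenerate. If $\lambda\notin U$, then $G$ contains $G_\lambda$ and is not $\lambda$-choosable. Thus all three sets in (2) equal $U$.

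Using Theorem 1(b) gives large girth and maximum degree bounded in terms of $U$. If $\{k\}\in U$, then every $\mu\notin U$ has $|\mu|<k$, so using Theorem 1(a) gives treewidth less than $k$. ∎

**Proof of Corollary 3.** Necessity holds because spectra are up-sets. For sufficiency, apply Corollary 2 to $U=\{\lambda:\lambda\not\le\mu\text{ for all }\mu\in B\}$. ∎

**Remark (bounded palettes).** Lists of size $m$ from a fixed palette of $\ell\ge m$ colours, studied by Král' and Sgall [8], are the bases of a uniform matroid. Here $\rho(S)=\max\{0,|S|-(\ell-m)\}$, so $\lambda$ is supported exactly when $|\lambda|+q(\ell-m)\le\ell$. Theorem 4 gives a single graph that is uncolourable from some such lists, yet is $\lambda$-choosable for every $\lambda$ violating this inequality.

**Remark (arbitrary list families).** Theorem 4 fails if the bases of a matroid are replaced by an arbitrary family of lists of equal size. Take all bases of $M_{\{1,3\}}$ and all bases of $M_{\{2,2\}}$, on disjoint palettes. By Lemma 8, this family supports neither $\{1,3\}$ nor $\{2,2\}$. Yet a graph that is both $\{1,3\}$-choosable and $\{2,2\}$-choosable can be coloured from any lists in the family, by treating the two palettes separately.

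## 5. Separating the list and DP spectra

**Proposition 9.** *Let $\mu$ be a partition of $m$ with a part larger than $1$, and let $g$ be given. There is a graph $H_\mu$ of girth at least $g$ that is $m$-choosable, is $\lambda$-degenerate for every $\lambda\not\le\mu$, and is not DP-$\mu$-colourable.*

*Proof.* Assume $t=m_p\ge2$. Fix disjoint infinite colour sets $C_1,\dots,C_p$, and an even cycle $R$ of length at least $g$.

For an ordered graph with lists, a *weak colouring* is a proper colouring, from the lists, of a set of vertices that meets every cell. We first build an ordered graph that has no weak colouring and whose cells are single vertices and copies of $R$.

*Step 1: a bipartite graph $F$.* Take disjoint sets $P$ and $Q$ of $t-2$ vertices each, with no edges among them. Give these vertices pairwise disjoint $t$-element lists from $C_p$.

For each colouring $\psi$ of $P\cup Q$ from its lists, add a copy $R_\psi$ of $R$. Join every vertex in one bipartition class of $R_\psi$ to all of $P$, and give it the list $\psi(P)$. Join every vertex in the other class to all of $Q$, and give it the list $\psi(Q)$. Call the resulting graph $F$. For $t=2$, it is just $R$ with empty lists.

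The cells of $F$ are the single vertices of $P\cup Q$, followed by the cycles. Then:

* $F$ is bipartite;
* every vertex has at most $t$ earlier neighbours, of which at most $t-2$ lie in earlier cells;
* $F$ has no weak colouring, since if $P\cup Q$ is coloured by $\psi$, no vertex of $R_\psi$ can be coloured.

*Step 2: the graph $H$.* We construct a finite rooted tree. Each node $z$ carries a *record*. This consists of a set $J(z)\subseteq[p-1]$ and, for each $j\in J(z)$, a set $S_j$ of $m_j$ previously constructed vertices and an injection $\psi_j:S_j\to C_j$. At the root, $J(z)=\varnothing$.

At the node $z$, create a graph $F_z$ consisting of $2m$ disjoint copies of $F$, and fix a bipartition $(X_z,Y_z)$ of it. Join every vertex of $F_z$ to all of $\bigcup_{j\in J(z)}S_j$. Each $v\in V(F_z)$ keeps its list from $F$ as $L(v)\cap C_p$. The rest of $L(v)$ is defined as follows.

* For $j\in J(z)$, let $L(v)\cap C_j=\psi_j(S_j)$.
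* For $j\in[p-1]\setminus J(z)$, choose the sets $L(v)\cap C_j$, for $v\in V(F_z)$, to be pairwise disjoint and of size $m_j$.

The node $z$ has one child for each triple $(j,S,\psi)$ in which $j\in[p-1]\setminus J(z)$, the set $S$ is an $m_j$-subset of $X_z$ or of $Y_z$, and $\psi$ chooses a colour $\psi(v)\in L(v)\cap C_j$ for each $v\in S$. Such a map $\psi$ is injective. The child's record is that of $z$ with $j$ added, where $S_j=S$ and $\psi_j=\psi$.

The tree has depth at most $p-1$, so this defines a finite graph $H$. Order $H$ by listing the graphs $F_z$ with ancestors before descendants, and each $F_z$ copy by copy. The cells are those of the copies of $F$. By construction:

**(H1)** Every vertex has at most $(m-t)+(t-2)=m-2$ neighbours in earlier cells.

**(H2)** $|L(v)\cap C_j|=m_j$ for all $v$ and $j$, except that $|L(v)\cap C_p|=t-2$ when the cell of $v$ is a cycle.

We prove two more properties.

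**(H3)** *$H$ has no weak colouring.*

Suppose that $\varphi$ is one. Choose a deepest node $z$ such that, for every $j\in J(z)$, the colouring $\varphi$ is defined on $S_j$ and equals $\psi_j$ there. The root qualifies, so $z$ exists.

By Step 1, each of the $2m$ copies of $F$ in $F_z$ has a vertex whose colour lies outside $C_p$. That colour cannot lie in $C_j$ for $j\in J(z)$, since the vertex is adjacent to all of $S_j$. Thus one of $X_z,Y_z$ contains at least $m$ vertices coloured from the sets $C_j$ with $j\in[p-1]\setminus J(z)$.

Since $m>\sum_j(m_j-1)$, for some such $j$ at least $m_j$ of these vertices are coloured from $C_j$. Any $m_j$ of them, with their colours, define a child of $z$ whose record agrees with $\varphi$. This contradicts the choice of $z$.

**(H4)** *If $\lambda\not\le\mu$, then $H$ is $\lambda$-degenerate in its order.*

We process the nodes in order, placing each of $X_z$ and $Y_z$ wholly inside one of $V_1,\dots,V_q$. When we reach $z$, each recorded set $S_j$ therefore lies in a single $V_i$. Put
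$$J_i=\{j\in J(z):S_j\subseteq V_i\},\qquad d_i=k_i-\sum_{j\in J_i}m_j.$$
Every vertex of $F_z$ has exactly $k_i-d_i$ earlier neighbours in $V_i\setminus V(F_z)$.

Suppose first that $d_i,d_{i'}\ge1$ for two distinct indices $i,i'$. Put $X_z$ in $V_i$ and $Y_z$ in $V_{i'}$. Both sets are independent, so their vertices satisfy the required bound.

Otherwise, there is an index $i$ such that $d_{i'}\le0$ for all $i'\ne i$. If $d_i\le t$, then $J_i\cup\{p\}$ and the sets $J_{i'}$ for $i'\ne i$ satisfy (1), contrary to $\lambda\not\le\mu$. So $d_i>t$. Put all of $F_z$ in $V_i$. Each of its vertices then has at most $k_i-d_i+t<k_i$ earlier neighbours in $V_i$. This proves (H4).

*Step 3: the lift.* Apply Lemma 7 to $H$, where $s$ is one more than the number of colours in the lists. The extra symbol stands for "uncoloured". Let $H_\mu$ be the resulting lift, with lists $L'=L\circ\pi$.

Its cells are single vertices and copies of $R$, so its girth is at least $g$. It inherits (H1), (H2) and (H4). By property 2 of Lemma 7, a weak colouring of $H_\mu$ would give a weak colouring of $H$, so it also inherits (H3).

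*$H_\mu$ is $m$-choosable.* Given any lists of size $m$, colour the cells in order. By (H1), every vertex of the current cell has at least two available colours. Single vertices and even cycles are $2$-choosable [3], so the colouring extends.

*$H_\mu$ is not DP-$\mu$-colourable.* Start with $T_j(v)=L'(v)\cap C_j$, and match equal colours along every edge. For every vertex $v$ whose cell is a cycle, add two new elements $\alpha,\beta$ to $T_p(v)$. In each such cycle, match $\alpha$ with $\alpha$ and $\beta$ with $\beta$ on all edges but one. On the remaining edge, match $\alpha$ with $\beta$ and $\beta$ with $\alpha$. By (H2), this is a $\mu$-cover.

No cycle cell can be coloured using only $\alpha$ and $\beta$. They would have to alternate along the path formed by the ordinary edges. As the cycle is even, the ends of the exceptional edge would then receive different elements, and these are matched.

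So any colouring of the cover uses a colour of $L'$ in every cell. Uncolouring the vertices that use $\alpha$ or $\beta$ leaves a weak colouring, contrary to (H3). ∎

**Proof of Theorem 5.** Let $G$ be the disjoint union of a single vertex, the graphs $G_\mu$ for $\mu\notin U$, and the graphs $H_\mu$ for $\mu\in U\setminus W$, all of girth at least $g$. There are three cases for a partition $\lambda$.

* If $\lambda\in W$, then $\lambda\not\le\mu$ for every $\mu\notin W$. So $G$ is $\lambda$-degenerate, and $\lambda$ lies in both $\mathrm{DP}(G)$ and $\mathrm{Ch}(G)$.
* If $\lambda\notin U$, then $G$ contains $G_\lambda$, so $\lambda$ lies in neither set.
* If $\lambda\in U\setminus W$, then $G$ contains $H_\lambda$, so $\lambda\notin\mathrm{DP}(G)$. Every $G_\mu$ in the union is $\lambda$-choosable, because $U$ is an up-set. So is every $H_\mu$ with $\lambda\not\le\mu$. If $\mu\in U\setminus W$ and $\lambda\le\mu$, then $|\lambda|=|\mu|$ by hypothesis, so $H_\mu$ is $|\lambda|$-choosable and hence $\lambda$-choosable. Thus $\lambda\in\mathrm{Ch}(G)$. ∎

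**Proof of Corollary 6.** For necessity, both sets are closed under refinement by Theorem A. If $U_0$ is nonempty, it contains $\{1,\dots,1\}$, so $G$ is $k$-colourable. Then $G$ is $\{1,\dots,1\}$-degenerate, and $W_0$ is nonempty by (2).

For sufficiency, add all partitions with sum greater than $k$ to $U_0$ and to $W_0$. This gives up-sets $U\supseteq W$ with finite complements. The set $U\setminus W=U_0\setminus W_0$ consists of partitions of $k$ and does not contain $\{1,\dots,1\}$. So Theorem 5 applies. ∎

Theorem 5 does not classify all pairs $(\mathrm{Ch}(G),\mathrm{DP}(G))$, and there are further constraints between partitions with different sums. For example, every $2$-choosable graph is $2$-degenerate by the classification in [3], so $\{2\}\in\mathrm{Ch}(G)$ forces $\{3\}\in\mathrm{DP}(G)$. We leave the classification of these pairs open.
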